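# Density versus VC-density in Cartesian products: a tight Θ(D log D) bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a subgraph of a Cartesian product of connected graphs. Chepoi, Labourel and Ratel proved that $|E(G)|/|V(G)|\le\mu(H)\cdot\text{VC-dim}^*(G)$ when the factors exclude a minor $H$. They conjectured that, for arbitrary factors, this ratio is at most the minor VC-density $D$ of $G$. We determine the correct order of magnitude. The ratio is always $O(D\log(D+2))$, and explicit subgraphs of Hamming graphs attain this order. Thus the conjecture fails with any constant factor, but holds up to one logarithm. For factors excluding an $r$-vertex minor, the optimal coefficient of $D$ is $\Theta(\log r)$, improving the earlier $O(r\sqrt{\log r})$.

## 1. Introduction

### 1.1 Definitions

Graphs are finite and simple. We write $e(H)=|E(H)|$ and $x_+=\max(x,0)$. The density $\operatorname{dens}(H)$ is the maximum of $e(H')/|V(H')|$ over nonempty subgraphs $H'$ of $H$.

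Throughout, $G_1,\dots,G_m$ are connected graphs with vertex sets $V_1,\dots,V_m$, and $G$ is a subgraph of $G_1\square\cdots\square G_m$ with vertex set $S\neq\emptyset$.

A partition $\mathcal P_i$ of $V_i$ is *connected* if each part induces a connected subgraph. Contracting the parts gives a simple graph, the *quotient* $G_i/\mathcal P_i$. The set $S$ *shatters* a tuple $(\mathcal P_1,\dots,\mathcal P_m)$ of connected partitions if it meets every box $P_1\times\dots\times P_m$ with $P_i\in\mathcal P_i$. Taking maxima over shattered tuples, put

$$d=d(S)=\max\,|\{i:|\mathcal P_i|\ge2\}|,\qquad D=D(S)=\max\,\operatorname{dens}\big(G_1/\mathcal P_1\,\square\cdots\square\,G_m/\mathcal P_m\big).$$

These are the minor VC-dimension $\text{VC-dim}^*(G)$ and the minor VC-density $\text{VC-dens}^*(G)$ of [4]. We also define

$$\eta=\eta(S)=\max\sum_i(|\mathcal P_i|-1),$$

where the maximum is over shattered tuples in which every quotient is a complete graph.

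A *fibre* of $S$ in direction $i$ is obtained by fixing all other coordinates and taking the set of $u\in V_i$ that complete them to a point of $S$. Let $\mathcal F_i(S)$ be the family of nonempty fibres in direction $i$, counted with multiplicity. Put

$$\kappa=\max_i\ \max_{F\in\mathcal F_i(S)}\operatorname{dens}(G_i[F]).$$

We check in Section 2 that

$$d\le\eta\le 2D,\qquad \kappa\le\min\{D,\ \max_i\operatorname{dens}(G_i)\}.\tag{1}$$

### 1.2 Previous results

For hypercubes, Haussler, Littlestone and Warmuth [9] proved $e(G)/|S|\le d$. The main theorem of Chepoi, Labourel and Ratel [4, Theorem 3] extends this to $H$-minor-free factors:

$$e(G)/|S|\le\mu(H)\,d.\tag{2}$$

Here $\mu(H)$ bounds the average degree of $H$-minor-free graphs. By the Kostochka–Thomason theorem, one can take $\mu(H)=O(r\sqrt{\log r})$, where $r=|V(H)|$. So (2) gives $e(G)/|S|=O(r\sqrt{\log r}\cdot D)$.

Conjecture 1 of [4] asserts the stronger inequality $e(G)/|S|\le D$ for arbitrary factors. Chepoi and Maat [5, Section 11] list it as open in July 2026. Read literally, it has a normalization problem: a three-vertex path in $K_2\square K_2$ has $e(G)/|S|=2/3$ and $D=1/2$. The substantive question is whether $e(G)/|S|\le CD$ for some absolute constant $C$. For hypercubes, $C=2$ works.

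Related work bounds the density of the one-inclusion *hypergraph*, whose edges correspond to fibres; see Simon and Szörényi [12]. The strongest result of this type is due to Pabbaraju [11], building on [8]:

$$\sum_i\sum_{F\in\mathcal F_i(S)}(|F|-1)\le d_{\rm DS}\,|S|,$$

where $d_{\rm DS}$ is the Daniely–Shalev-Shwartz dimension. Such inequalities lead to edge-density bounds of order $\kappa d$, as in Proposition 4 below. This quantity can be of order $D^2$: the full product $K_q\square K_2^{\square q}$ has $\kappa d=(q^2-1)/2$ and $D=q-\frac12$. I know of no earlier subquadratic bound in terms of $D$. Esperet, Harms and Zamaraev [7] improved the labeling schemes of [4], but use its density bounds as an input.

### 1.3 New results

**Theorem 1.** For every subgraph $G$ of a Cartesian product of connected graphs,

$$\frac{|E(G)|}{|V(G)|}\ \le\ 2^{22}\,\eta\log_2(\kappa+2)\ \le\ 2^{23}\,D\log_2(\kappa+2)\ \le\ 2^{23}\,D\log_2(D+2).$$

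No minor is excluded, and the bound does not depend on the number or the sizes of the factors. The first inequality shows that the shattered minor can always be taken to be a product of cliques. The constant has not been optimized.

The logarithm is necessary. Let $A_m$ be the subgraph of $K_{2m}^{\square m}$ induced by the words whose $m$ letters are distinct. This is an arrangement graph [6].

**Theorem 2.** For $m\ge2$,

$$\frac{|E(A_m)|}{|V(A_m)|}=\frac{m^2}{2}\qquad\text{and}\qquad D(V(A_m))\le\frac{8m^2}{\ln m}.$$

Hence no inequality $e(G)/|S|\le CD$ holds with an absolute constant $C$, even for induced subgraphs of Hamming graphs.

**Corollary 3.** The following hold with absolute implied constants.

1. For $k,x\ge2$, the supremum of $e(G)/|S|$ over all $G$ with $D\le x$ and all factors of density at most $k$ is $\Theta(x\log\min\{k,x\})$. With unrestricted factors it is $\Theta(x\log x)$.
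2. For every graph $H$ on $r\ge3$ vertices, the least $c(H)$ such that $e(G)/|S|\le c(H)D$ for all $H$-minor-free factors is $\Theta(\log r)$.

A simple step in the proof also gives a sharp form of (2). This is a by-product, close in spirit to [11, 12].

**Proposition 4.** For arbitrary connected factors, $e(G)/|S|\le(\kappa+\frac12)d$. This is asymptotically attained for every $d\ge1$ and every $\kappa\in\{\frac12,1,\frac32,\dots\}$.

For $H$-minor-free factors we have $\kappa\le\mu(H)/2$, so Proposition 4 implies (2).

**Method.** We decompose each factor, at every dyadic scale $t$, into sets whose surjective $t$-colourings all extend to $K_t$-minors (Section 4). Uncrossing then finds in $S$ a regularly branching tree of words with letters in these sets. A random colouring turns the tree into a shattered product of cliques (Section 5).

The uncrossing extends the induction of [9, 4]. Lemma 6 is a vertex analogue of the Karger–Klein–Tarjan sampling lemma [10], proved by backwards analysis as in Chan [3]. Building disjoint connected dominating sets by random sampling is inspired by [2], and the nested partitions by the strong components of Benczúr and Karger [1]. Apart from Hoeffding's inequality, the proofs of Theorems 1 and 2 are self-contained.

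## 2. Elementary facts and the counterexample

In a connected graph, any $t\ge1$ disjoint nonempty connected sets extend to a connected partition with $t$ parts, one containing each set. To see this, repeatedly add an uncovered vertex to a set containing one of its neighbours.

**Proof of (1).** A connected partition with at least two parts can be coarsened to exactly two parts by merging adjacent parts. Coarsening preserves shattering, so $d\le\eta$.

The graph $K_{t_1}\square\cdots\square K_{t_m}$ is regular of degree $\sum_i(t_i-1)$, and its density is half that number. Thus $\eta\le2D$, with equality when all factors are complete.

Given $F\in\mathcal F_i(S)$, extend the singletons of $F$ to a connected partition of $G_i$, and use one-part partitions in the other coordinates. This tuple is shattered, and its quotient contains $G_i[F]$. Hence $\kappa\le D$. The remaining inequality is immediate. ∎

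**Proof of Theorem 2.** Put $q=2m$. Each letter of a word in $A_m$ can be replaced by any of the $m$ unused letters. So $A_m$ is $m^2$-regular, which proves the first claim.

Suppose that $V(A_m)$ shatters $(\mathcal P_1,\dots,\mathcal P_m)$, and put $t_i=|\mathcal P_i|$. For $B\subseteq[q]$, let $N(B)$ be the number of indices $i$ such that $B$ contains a part of $\mathcal P_i$. Choose a box that uses such a part in each of these coordinates. The box contains a word with distinct letters, so

$$N(B)\le|B|.$$

For $x\ge0$, let $B_x$ contain each letter independently with probability $e^{-x}$. By convexity, the probability that $B_x$ contains no part of $\mathcal P_i$ is

$$\prod_{P\in\mathcal P_i}\big(1-e^{-x|P|}\big)\le\exp\Big(-\sum_{P\in\mathcal P_i}e^{-x|P|}\Big)\le\exp\big(-t_ie^{-xq/t_i}\big).$$

For $0\le x\le(t_i\ln t_i)/q$, this is at most $1/e<1/2$. Therefore

$$\sum_i\frac{t_i\ln t_i}{2q}\le\int_0^\infty\mathbb E\,N(B_x)\,dx\le\int_0^\infty qe^{-x}\,dx=q.$$

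Thus $\sum_it_i\ln t_i\le8m^2$. By convexity, the mean $\bar t$ of the $t_i$ satisfies $\bar t\ln\bar t\le8m$. If $\bar t\ge\sqrt m$, this gives $\bar t\le16m/\ln m$. If $\bar t<\sqrt m$, the same bound holds because $\ln m\le\sqrt m$. The product of the quotients therefore has density

$$\tfrac12\sum_i(t_i-1)\le\frac{8m^2}{\ln m}.\qquad∎$$

## 3. Uncrossing

A set function $f$ is *supermodular* if $f(X)+f(Y)\le f(X\cup Y)+f(X\cap Y)$ for all $X,Y$. By convexity, every function of the form $F\mapsto(|F\cap P|-k)_+$ is supermodular.

To *uncross* two members $X,Y$ of an indexed family is to replace them by $X\cup Y$ and $X\cap Y$. This preserves the number of members containing any given element. It does not decrease the sum of a supermodular function over the family.

Any subfamily can be *sorted* into a decreasing chain by uncrossings: uncross its first member with each of the others, keeping the union first, and repeat on the remaining members. The $j$th member of the resulting chain consists of the elements that lay in at least $j$ of the original members.

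Suppose that $f_i:2^{V_i}\to\mathbb R$ are supermodular and $f_i(\emptyset)=0$. For $0\le j\le m$ and $X\subseteq V_1\times\dots\times V_j$, define the *fibre sum*

$$f(X)=\sum_{i\le j}\ \sum_{F\in\mathcal F_i(X)}f_i(F).$$

Taking a fibre commutes with unions and intersections, so $f$ is supermodular for each $j$.

For $u\in V_m$ and $y\in V_1\times\dots\times V_{m-1}$, write

$$X_u=\{y:(y,u)\in S\},\qquad F_y=\{u:(y,u)\in S\}.$$

Then $f(S)=\sum_uf(X_u)+\sum_yf_m(F_y)$. Hence, for any family $(Y_u)$ obtained from $(X_u)$ by uncrossings,

$$\sum_u|Y_u|=|S|,\qquad f(S)\le\sum_uf(Y_u)+\sum_yf_m(F_y).\tag{3}$$

Let $\rho$ be the fibre sum of the functions $F\mapsto(|F|-1)_+$.

**Lemma 5.** $\rho(S)\le d(S)\,|S|$.

*Proof.* We use induction on $m$. For $m=0$, the product consists of the empty word and both sides vanish.

Root a spanning tree of $G_m$ at a vertex $o$, and place $X_u$ at each vertex $u$. Process the non-root vertices, children before parents. When processing $u$, uncross its current set with that of its parent, giving the union to the parent and the intersection to $u$.

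At all times, each unprocessed vertex $w$ holds $\bigcup_{v\in C_w}X_v$, where the sets $C_w\ni w$ form a connected partition of $G_m$. So the final family has $Y_o=\bigcup_uX_u$, and $d(Y_o)\le d(S)$.

For each $u\ne o$, the same invariant gives two disjoint connected sets that both meet $F_y$ for every $y\in Y_u$. Extend them to a two-part connected partition of $G_m$. Appending this partition to a tuple shattered by $Y_u$ gives a tuple shattered by $S$. Thus $d(Y_u)\le d(S)-1$ whenever $Y_u\ne\emptyset$.

Finally, $\sum_y(|F_y|-1)_+=|S|-|Y_o|=\sum_{u\ne o}|Y_u|$. By (3) and induction,

$$\rho(S)\le d(S)|Y_o|+\sum_{u\ne o}(d(S)-1)|Y_u|+\sum_{u\ne o}|Y_u|=d(S)|S|.\qquad∎$$

**Proof of Proposition 4.** If a fibre $F\in\mathcal F_i(S)$ spans $\ell$ edges of $G_i$, then

$$\ell=(|F|-1)\frac{\ell}{|F|}+\frac{\ell}{|F|}\le\big(\kappa+\tfrac12\big)(|F|-1).$$

Sum over all fibres and apply Lemma 5.

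For sharpness, fix $q\ge2$ and $k\ge1$. Take the subgraph of $K_q^{\square m}$ induced by the words over $\{0,\dots,q-1\}$ with at most $k$ nonzero letters, where $m\ge k$. Here $\kappa=(q-1)/2$. Also $d=k$: any $k$ coordinates are unrestricted, while every partition with at least two parts has a part avoiding $0$.

As $m\to\infty$, this graph has $(1+o(1))\binom mk(q-1)^k$ vertices and at least $m\binom{m-1}{k-1}(q-1)^{k-1}\binom q2$ edges. The ratio of these numbers tends to $kq/2=(\kappa+\frac12)d$. ∎

## 4. Decomposing one factor

In this section $H$ is an arbitrary graph with linearly ordered vertices. A *$p$-random set* contains each vertex independently with probability $p$.

Call $P\subseteq V(H)$ *$t$-dominated* if $H-P$ contains disjoint connected sets $C_1,\dots,C_t$ such that every vertex of $P$ has a neighbour in each $C_c$. Subsets of $t$-dominated sets are $t$-dominated.

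**Observation.** Suppose that $H$ is connected and $P$ is $t$-dominated. For every surjective colouring $\chi:P\to[t]$, there is a connected partition of $H$ with quotient $K_t$ whose $c$th part contains $\chi^{-1}(c)$.

Indeed, the sets $C_c\cup\chi^{-1}(c)$ are disjoint, connected and pairwise adjacent, and they extend to a connected partition.

### 4.1 Vertex sampling

For $R\subseteq V(H)$, let $\psi_R(v)$ be the least vertex in the component of $v$ in $H[R\cup\{v\}]$. Write $x\sim_Ry$ if $x$ and $y$ lie in the same component of $H[R\cup\{x,y\}]$. This property is increasing in $R$ and does not depend on whether $x$ or $y$ belongs to $R$. It holds whenever $\psi_R(x)=\psi_R(y)$.

**Lemma 6.** If $R$ is $p$-random with $p>0$, then for every vertex $v$,

$$\sum_{u:\,uv\in E(H)}\Pr[\psi_R(u)<\psi_R(v)]\le\frac1p.$$

*Proof.* For a neighbour $u$ of $v$, let $\mathcal E_u$ be the event

$$\psi_{R\cup\{u\}}(v)<\psi_{R\setminus\{u\}}(v).$$

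It is independent of the event $u\in R$. If $\psi_R(u)<\psi_R(v)$, then $\mathcal E_u$ holds, because

$$\psi_{R\cup\{u\}}(v)\le\psi_R(u)<\psi_R(v)\le\psi_{R\setminus\{u\}}(v).$$

If $u\in R$ and $\mathcal E_u$ holds, then $u$ lies on every path from $v$ to $\psi_R(v)$ in $H[R\cup\{v\}]$. A shortest such path contains at most one neighbour of $v$. So for each $R$, at most one neighbour $u$ satisfies both conditions. Taking expectations gives $p\sum_u\Pr[\mathcal E_u]\le1$. ∎

**Lemma 7.** For all positive integers $t,L$, the graph $H$ has a possibly empty subgraph $H_t$ with the following properties.

- (a) Every $W\subseteq V(H)$ spans at most $14tL|W|$ edges of $E(H)\setminus E(H_t)$.
- (b) Every vertex of $H_t$ has degree at least $2tL$ in $H_t$.
- (c) If $x,y$ are at distance at most $3$ in $H_t$ and $R$ is $\frac1{2t}$-random, then $\Pr[x\not\sim_Ry]\le2^{-L}$.

*Proof.* Let $R_0$ be $p$-random with $p=1/(2tL)$, and put

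$$\tau(x,y)=\Pr[\psi_{R_0}(x)\ne\psi_{R_0}(y)].$$

The function $\tau$ satisfies the triangle inequality. Summing Lemma 6 over $v\in W$ gives

$$\sum_{uv\in E(H[W])}\tau(u,v)\le|W|/p.$$

Delete all edges with $\tau>1/6$. This removes at most $6|W|/p$ edges inside any set $W$. Next, repeatedly delete vertices of current degree less than $1/p$. This removes at most $|W|/p$ further edges inside $W$, as we see by charging each edge to its first deleted endpoint. The remaining graph $H_t$ satisfies (a) and (b).

For $x,y$ as in (c), we have $\tau(x,y)\le1/2$, so $\Pr[x\not\sim_{R_0}y]\le1/2$. Since $Lp=1/(2t)$, the set $R$ can be coupled to contain the union of $L$ independent copies of $R_0$. Then $x\not\sim_Ry$ requires failure in all $L$ copies. This proves (c). ∎

### 4.2 Nested partitions

From now on, fix an integer $a\ge1$ and put

$$L=16a,\qquad\mathcal T=\{2,4,8,\dots,2^a\}.$$

An edge *crosses* a partition if its ends lie in different parts.

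**Lemma 8.** Give the edges of $H$ arbitrary nonnegative weights. There are a spanning subgraph $H^*$ carrying at least $1/8$ of the total weight, and partitions $\mathcal Q_t$ of $V(H)$ for $t\in\mathcal T$, such that:

- (i) $\mathcal Q_t$ refines $\mathcal Q_s$ whenever $s\le t$;
- (ii) every part of $\mathcal Q_t$ with at least two vertices is $t$-dominated in $H$;
- (iii) for every $W\subseteq V(H)$, at most $28tL|W|$ edges of $H^*[W]$ cross $\mathcal Q_t$.

*Proof.* For each $t\in\mathcal T$, take $H_t$ from Lemma 7. For each $v\in V(H_t)$, fix a set $B_{t,v}$ of exactly $2tL$ neighbours of $v$ in $H_t$.

Choose a $\frac12$-random set $U$. For each $t\in\mathcal T$, colour the vertices outside $U$ independently and uniformly from $[t]$. Let $R_{t,c}$ be the class of colour $c$. Each $R_{t,c}$, taken on its own, is a $\frac1{2t}$-random set.

Say that $v\in V(H_t)$ is *$t$-labelled* if $B_{t,v}$ meets $R_{t,c}$ for every $c\in[t]$. Its *$t$-label* is then $(C_1,\dots,C_t)$, where $C_c$ is the component of $H[R_{t,c}]$ containing the least vertex of $B_{t,v}\cap R_{t,c}$. An edge of $H_t$ is *spoiled at $t$* unless both its ends are $t$-labelled and have the same label. Edges outside $H_t$ are never spoiled at $t$.

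If $uv\in E(H_t)$ is spoiled at $t$, then for some colour $c$ one of the following occurs.

- The set $R_{t,c}$ misses $B_{t,u}$ or $B_{t,v}$. This has probability at most $2(1-\frac1{2t})^{2tL}\le2\cdot2^{-L}$.
- There are distinct $x\in B_{t,u}\cap R_{t,c}$ and $y\in B_{t,v}\cap R_{t,c}$ with $x\not\sim_{R_{t,c}}y$. Such $x,y$ are at distance at most $3$ in $H_t$, and the relation is independent of their membership in $R_{t,c}$. By Lemma 7(c), this has probability at most $(2tL)^2(2t)^{-2}2^{-L}=L^22^{-L}$.

Since $L^2+2\le2^9a^2\le2^{2a+7}$, a given edge is spoiled at some scale with probability at most

$$\sum_{t\in\mathcal T}t\,(L^2+2)\,2^{-L}\le2^{a+1}\,2^{2a+7}\,2^{-16a}\le\tfrac18.$$

Let $H^*$ consist of the edges that have both ends in $U$ and are spoiled at no scale. Each edge belongs to $H^*$ with probability at least $\frac14-\frac18=\frac18$. Fix an outcome in which $H^*$ carries at least $1/8$ of the weight.

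Define $\mathcal Q'_t$ by grouping the $t$-labelled vertices of $U$ according to their labels, and making every other vertex a singleton. The $t$ components in a label are disjoint from each other and from $U$. Every vertex with that label has a neighbour in each of them. So every non-singleton part of $\mathcal Q'_t$ is $t$-dominated.

No edge of $E(H^*)\cap E(H_t)$ crosses $\mathcal Q'_t$. By Lemma 7(a), at most $14tL|W|$ edges of $H^*[W]$ cross $\mathcal Q'_t$.

Let $\mathcal Q_t$ be the common refinement of the partitions $\mathcal Q'_s$ with $s\in\mathcal T$ and $s\le t$. Then (i) and (ii) hold. Property (iii) follows because these values of $s$ sum to less than $2t$. ∎

For the partitions of Lemma 8, define the supermodular function

$$\varphi_H(F)=\sum_{t\in\mathcal T}t\sum_{P\in\mathcal Q_t}\big(|F\cap P|-tL\big)_+.\tag{4}$$

**Lemma 9.** If $F\subseteq V(H)$ is nonempty and $\operatorname{dens}(H[F])\le2^a$, then

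$$e(H^*[F])\le256L\,(|F|-1)+1024L\,\varphi_H(F).$$

*Proof.* For $t\in\mathcal T\cup\{2^{a+1}\}$, let $W_t$ be the vertex set of the $128tL$-core of $H^*[F]$. This is what remains after repeatedly deleting vertices of degree less than $128tL$. These sets decrease with $t$, and the density hypothesis gives $W_{2^{a+1}}=\emptyset$.

Fix $t\in\mathcal T$. Call $v\in W_t$ *small* if its part in $\mathcal Q_t$ contains at most $2tL$ vertices of $W_t$. A small vertex is incident with at least $126tL$ crossing edges of $H^*[W_t]$. By Lemma 8(iii), these crossing edges have at most $56tL|W_t|$ ends in total. So at most half the vertices of $W_t$ are small.

Each part $P$ containing a non-small vertex of $W_t$ satisfies $|W_t\cap P|-tL\ge|W_t\cap P|/2$. Hence

$$\sum_{P\in\mathcal Q_t}\big(|F\cap P|-tL\big)_+\ge|W_t|/4.\tag{5}$$

Now delete all vertices of $H^*[F]$ one at a time, passing through the successive cores. A vertex outside $W_2$ is deleted together with fewer than $256L$ edges. A vertex of $W_t\setminus W_{2t}$ is deleted with fewer than $256tL$ edges. The last vertex is deleted with none. Therefore

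$$e(H^*[F])\le256L(|F|-1)+256L\sum_{t\in\mathcal T}t|W_t|,$$

and (5) completes the proof. ∎

## 5. From the decomposition to shattering

Suppose that each factor $G_i$ has been given partitions $\mathcal Q_{i,t}$, for $t\in\mathcal T$, as in Lemma 8. Let $\varphi_i=\varphi_{G_i}$ be the function (4), and let $\varphi$ be the fibre sum of the $\varphi_i$.

A *pattern* assigns to each coordinate $i$ a pair $(t_i,P_i)$ and a branching number $b_i$, in one of two ways:

- $t_i=1$, $P_i=V_i$ and $b_i=1$; or
- $t_i\in\mathcal T$, $P_i\in\mathcal Q_{i,t_i}$ and $b_i=t_iL$.

A *tree* with this pattern is a nonempty set of words $Z\subseteq P_1\times\dots\times P_m$ with the following property. For each $i$, every length-$(i-1)$ prefix of a word of $Z$ extends in exactly $b_i$ ways to a length-$i$ prefix of a word of $Z$. We call these extensions its *children*.

**Lemma 10.** Every nonempty $S$ contains a tree whose pattern satisfies

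$$\sum_i(t_i-1)\ge\frac{\varphi(S)}{2|S|}.$$

*Proof.* We use induction on $m$, the case $m=0$ being trivial. Start with the family $(X_u)_{u\in V_m}$ of Section 3, and declare all indices *active*.

Perform rounds $t=2^a,2^{a-1},\dots,2$. In round $t$, do the following for each $P\in\mathcal Q_{m,t}$.

1. Sort the sets with active indices in $P$ into a decreasing chain.
2. Keep the first $tL$ of them active, or all of them if there are fewer.
3. Freeze the others and give them the tag $(t,P)$.

Frozen sets are never changed again. Sets that are never frozen receive the tag $(1,V_m)$. Let $(Y_u)$ be the final family, and let $(t(u),P(u))$ be the tag of $Y_u$.

*Claim.* After round $t$, for every $y$ and every $P\in\mathcal Q_{m,t}$, exactly $\min\{|F_y\cap P|,tL\}$ active sets indexed in $P$ contain $y$.

To prove the claim, let $n$ be the corresponding number just before the round. In the first round, $n=|F_y\cap P|$. In later rounds, the claim for the previous round and Lemma 8(i) give

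$$n=\sum_{P'\in\mathcal Q_{m,2t},\ P'\subseteq P}\min\{|F_y\cap P'|,\,2tL\}.$$

In both cases $n\le|F_y\cap P|$, and either equality holds or $n\ge2tL$. After sorting, $y$ lies in exactly the first $n$ sets of the chain. So $\min\{n,tL\}=\min\{|F_y\cap P|,tL\}$ of the sets containing $y$ remain active. This proves the claim.

If $y$ lies in a set frozen with tag $(t,P)$, then $n>tL$ in that round. Hence

$$y\in Y_u,\ t(u)\ge2\quad\Longrightarrow\quad|F_y\cap P(u)|>t(u)L.\tag{6}$$

The element $y$ always lies in exactly $|F_y|$ members of the whole family. So the claim also gives, for every $t\in\mathcal T$,

$$\big|\{u:y\in Y_u,\ t(u)\ge t\}\big|=\sum_{P\in\mathcal Q_{m,t}}\big(|F_y\cap P|-tL\big)_+.$$

Multiply by $t$ and sum over $t$ and $y$. Since $2+4+\dots+s=2(s-1)$ for $s\in\mathcal T$, we obtain

$$\sum_y\varphi_m(F_y)=\sum_u2(t(u)-1)|Y_u|.$$

By (3) and averaging, some nonempty $Y_u$ satisfies

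$$\frac{\varphi(Y_u)}{|Y_u|}+2(t(u)-1)\ge\frac{\varphi(S)}{|S|}.$$

Take a tree in $Y_u$ given by induction, and put $(t_m,P_m)=(t(u),P(u))$. Extend each word $y$ of this tree by exactly $b_m$ letters from $F_y\cap P_m$. This is possible by (6) if $t_m\ge2$, and because $F_y\neq\emptyset$ if $t_m=1$. The result is the required tree in $S$. ∎

**Lemma 11.** If $S$ contains a tree $Z$ with pattern $(t_i,P_i)_{i\le m}$, then

$$\eta(S)\ge\tfrac14\sum_i(t_i-1).$$

*Proof.* Put $I=\{i:t_i\ge2\}$ and $\sigma=\sum_i(t_i-1)$. Then $\sigma\ge|I|$, and we may assume $\sigma>0$. For $i\in I$ we have $|P_i|\ge b_i\ge2$, so $P_i$ is $t_i$-dominated in $G_i$.

Independently choose a uniformly random subset $J\subseteq I$ and uniformly random colourings $\chi_i:P_i\to[t_i]$ for $i\in I$.

Define *good* prefixes of $Z$ by downward recursion on their length. Every full word of $Z$ is good. A prefix of length $i-1$ is good if

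- $i\notin J$ and it has a good child; or
- $i\in J$ and the last letters of its good children receive all $t_i$ colours under $\chi_i$.

Let $\xi_i$ be the fraction of length-$i$ prefixes that are good. Then $\xi_m=1$, and $\xi_{i-1}=\xi_i$ for $i\notin I$.

Fix $i\in I$, and condition on all random choices in coordinates greater than $i$. These choices determine which length-$i$ prefixes are good. Consider a prefix of length $i-1$, and let $\theta$ be the fraction of its children that are good. Put $\varepsilon=2^ae^{-8a}$.

- If $0<\theta<1/2$, the prefix is good whenever $i\notin J$. This has probability $1/2>\theta$.
- If $\theta\ge1/2$, it has at least $t_iL/2$ good children, whose last letters are distinct. These letters miss some colour with probability at most $t_ie^{-L/2}\le\varepsilon$. So the prefix is good with probability at least $1-\varepsilon/2$.

In every case, including $\theta=0$, the prefix is good with probability at least $(1-\varepsilon/2)\theta$. All prefixes of length $i-1$ have equally many children, so averaging gives

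$$\mathbb E\,\xi_{i-1}\ge(1-\varepsilon/2)\,\mathbb E\,\xi_i.$$

Consequently,

$$\Pr[\text{the empty prefix is good}]\ge(1-\varepsilon/2)^{|I|}\ge e^{-\varepsilon\sigma}.$$

On the other hand, $\sum_{i\in J}(t_i-1)$ is a sum of independent variables with ranges $[0,t_i-1]$, and its mean is $\sigma/2$. Hoeffding's inequality gives

$$\Pr\Big[\sum_{i\in J}(t_i-1)\le\frac\sigma4\Big]\le\exp\Big(-\frac{2(\sigma/4)^2}{\sum_i(t_i-1)^2}\Big)\le\exp\big(-2^{-a-3}\sigma\big).$$

Since $\varepsilon<2^{-a-3}$, there is an outcome in which the empty prefix is good and $\sum_{i\in J}(t_i-1)>\sigma/4$. Fix this outcome.

For any choice of colours $c_i\in[t_i]$ for $i\in J$, we can descend through good prefixes to a word $z\in Z$ with $\chi_i(z_i)=c_i$ for all $i\in J$. In particular, $\chi_i$ is surjective for every $i\in J$.

By the Observation in Section 4, the colour classes of each such $\chi_i$ extend to a connected partition of $G_i$ with quotient $K_{t_i}$. Use one-part partitions outside $J$. The resulting tuple is shattered by $S$, so $\eta(S)\ge\sum_{i\in J}(t_i-1)>\sigma/4$. ∎

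Lemmas 10 and 11 together give

$$\varphi(S)\le8\,\eta(S)\,|S|.\tag{7}$$

## 6. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Take $a=\lceil\log_2(\kappa+2)\rceil$. Then $\kappa\le2^a$ and $L=16a\le32\log_2(\kappa+2)$.

Weight each edge of $G_i$ by the number of fibres in $\mathcal F_i(S)$ that contain both its ends. The total weight over all factors is the number of edges of the product induced by $S$, which is at least $e(G)$.

Apply Lemma 8 to each weighted factor, obtaining $G_i^*$ and the partitions $\mathcal Q_{i,t}$. Lemma 9 applies to every fibre. Using Lemma 5, the inequality $d\le\eta$, and (7), we get

$$\begin{aligned}
e(G)&\le8\sum_i\sum_{F\in\mathcal F_i(S)}e(G_i^*[F])\\
&\le8L\big(256\,\rho(S)+1024\,\varphi(S)\big)\\
&\le8L\,(256+8192)\,\eta\,|S|\\
&\le2^{22}\,\eta\log_2(\kappa+2)\,|S|.
\end{aligned}$$

The other two inequalities of the theorem follow from (1). ∎

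**Proof of Corollary 3.** The upper bounds follow from Theorem 1. In part 1 we have $\kappa\le\min\{k,x\}$ by (1), or $\kappa\le x$ for unrestricted factors. In part 2 we have $\kappa\le\mu(H)/2=O(r\sqrt{\log r})$.

For the lower bounds, write $D_m=D(V(A_m))$. For every $m\ge1$ we have $\frac12\le D_m\le m(2m-1)/2<m^2$. Together with Theorem 2, this gives

$$\frac{m^2/2}{D_m}\ge\max\Big\{\frac12,\ \frac{\ln m}{16}\Big\}.\tag{8}$$

For part 2, take $m=\lfloor(r-1)/2\rfloor$. The factors $K_{2m}$ have fewer than $r$ vertices, so they are $H$-minor-free. Then (8) gives $c(H)=\Omega(\log r)$.

For part 1, take $m=\lfloor\sqrt{\min\{k,x\}}\rfloor$ and $n=\lfloor x/D_m\rfloor$. Since $D_m\le x$, we have $n\ge x/(2D_m)$. Consider

$$G=A_m^{\square n}\subseteq K_{2m}^{\square mn}.$$

The factors have density $m-\frac12\le k$. The vertex set of $G$ shatters a tuple of partitions exactly when $V(A_m)$ shatters each of its $n$ consecutive blocks of length $m$. Since $D=\eta/2$ for complete factors, it follows that $D(V(G))=nD_m\le x$. By (8),

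$$\frac{|E(G)|}{|V(G)|}=\frac{nm^2}{2}\ge\frac x2\max\Big\{\frac12,\ \frac{\ln m}{16}\Big\}=\Omega\big(x\log\min\{k,x\}\big).$$

Taking $k=x$ gives the lower bound for unrestricted factors. ∎
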